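# Intervals in the parabolic Bruhat orders determine Schubert structure constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergeron and Sottile proved that an interval $[u,w]_k$ in the $k$-Bruhat order, and the structure constants $c^w_{u\,v}$ for which $\mathfrak S_v$ is a Schur polynomial in $k$ variables, both depend only on the shape of $wu^{-1}$. We show that the interval itself determines the constants, and we do so for every $v$. An interval in any parabolic Bruhat order on the symmetric group, taken as an abstract poset with the multiplicities of Monk's formula, determines its projected Richardson variety. It also determines the structure constants, up to transposing its irreducible factors. We find all isomorphisms between such intervals. For the $k$-Bruhat order no multiplicities are needed, and we obtain a converse to the theorem of Bergeron and Sottile on intervals. The geometric statement fails in type $D_4$.

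## Introduction

The structure constants of the Schubert polynomials are defined by
$$\mathfrak S_u\cdot\mathfrak S_v=\sum_w c^w_{u\,v}\,\mathfrak S_w .$$
Suppose $v$ is minimal in its coset $vP$, where $P$ is a parabolic subgroup of the symmetric group $\mathcal S_n$. Monk's formula then ties $c^w_{u\,v}$ to the interval $[u,w]_P$ in the *$P$-Bruhat order*, whose covers are the Bruhat covers $y\lessdot y'$ with $yP\ne y'P$. For $P=\mathcal S_k\times\mathcal S_{n-k}$ this is the $k$-Bruhat order, and $\mathfrak S_v$ is a Schur polynomial.

Two permutations are *shape equivalent* if they agree once their fixed points are deleted and the other points are renumbered in order. Let $u\le_k w$ and $x\le_l z$, with $wu^{-1}$ and $zx^{-1}$ shape equivalent. Bergeron and Sottile [2, Theorem 1.3.1] proved that $[u,w]_k\simeq[x,z]_l$, and that the corresponding constants for multiplication by Schur polynomials agree. They expected structure constants to be governed by intervals [2, Remark 4.5.5]. They also noted that an isomorphism of intervals is not quite enough, since $y\mapsto\overline y:=w_0yw_0$ preserves the poset and transposes partitions.

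We prove that this involution, applied to the factors of an interval, is the only obstruction. Both hypotheses of their theorem are thereby relaxed: $\mathfrak S_v$ may be any Schubert polynomial, and shape equivalence is replaced by an abstract isomorphism. The statement is analogous to the combinatorial invariance of Kazhdan–Lusztig polynomials [12]. It is different in kind from the positive formulas for the $c^w_{u\,v}$ recently given in [8, 10, 15].

The closest earlier results are these.

- In [4], the constants for a Schur polynomial are computed from $[u,w]_k$ together with an edge labelling read from the permutations. We use no such labels.
- For trivial $P$, divisors generate the cohomology ring, so Monk's formula recovers the constants from the coloured interval (see [13]). This argument is not available for other $P$.
- Țarigradschi and Xu [16] showed that a connected skew diagram is determined by its poset up to transposition. This is the case of intervals in Young's lattice. Cominuscule Schubert varieties are classified by labelled posets in [14].
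- Knutson, Lam, and Speyer [9] showed that length-additive right translation by $P$ does not change a projected Richardson variety. Left translates of ordinary Bruhat intervals are studied in [1]. Richardson and positroid varieties are determined by their torus-fixed points, but projected Richardson varieties in general lack this rigidity [7].

Our proof has three steps. We connect the maximal chains of $[u,w]_P$ by local moves, building on the Grassmannian case in [3]. We then recover from the poset the roots which label its covers. Finally, we recover the variety from its boundary.

## 1. Description of results

### 1.1. Weighted intervals and the $c^w_{u\,v}$

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$ be a sequence of integers with stabilizer $P\subset\mathcal S_n$. The orbits of $P$ on $[n]$ are the *blocks*, and an index $k$ with $\lambda_k>\lambda_{k+1}$ is a *cut*. In the cohomology of the flag manifold, Monk's formula reads
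$$\mathfrak S_y\cdot(\lambda_1x_1+\dots+\lambda_nx_n)=\sum_{p<q,\ \ y\lessdot y(p,q)}(\lambda_p-\lambda_q)\,\mathfrak S_{y(p,q)} .$$
Call $\lambda_p-\lambda_q$ the *weight* of the cover. The covers of positive weight are those of the $P$-Bruhat order.

For $u\le_P w$, write $[u,w]_\lambda$ for the poset $[u,w]_P$ with these weights. Isomorphisms of weighted intervals are required to preserve weights. When $\lambda=(1^k,0^{n-k})$ all weights equal 1, and this is the bare poset $[u,w]_k$. The *transpose* of $[u,w]_\lambda$ is the isomorphic interval $[\overline u,\overline w]_{\overline\lambda}$, where $\overline\lambda=(-\lambda_n,\dots,-\lambda_1)$.

The *graph* of an interval has vertex set $[n]$ and an edge $\{a,b\}$ for each cover $y\lessdot(a,b)y$ of the interval. The interval is *irreducible* if its graph is connected. For a component $K$, restrict $u,w,\lambda$ to $u^{-1}K$ and renumber in order, obtaining $u_K,w_K,\lambda_K$. The intervals $[u_K,w_K]_{\lambda_K}$ with $\#K>1$ are the *factors* of $[u,w]_\lambda$. They are irreducible, and the interval is their product (Lemma 3.1.2).

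Let $\Pi_{u,w}$ be the image of the Richardson variety of $[u,w]$ in the partial flag manifold $\mathbb F\ell_P$. Let $L_\lambda$ be the ample line bundle on $\mathbb F\ell_P$ with class $\sum\lambda_ix_i$.

**Theorem 1.1.1.** *Suppose $[u,w]_\lambda\simeq[x,z]_\mu$, where $u,w\in\mathcal S_n$ and $x,z\in\mathcal S_{n'}$.*

(i) *The isomorphism is a product of isomorphisms between the factors of the two intervals.*

(ii) *There is an isomorphism $\Pi_{u,w}\simeq\Pi_{x,z}$ which identifies $L_\lambda$ with $L_\mu$.*

(iii) *If both intervals are irreducible, then $n=n'$, and one of the two identities*
$$c^w_{u\,v}=c^z_{x\,v},\qquad\qquad c^w_{u\,v}=c^z_{x\,\overline v}$$
*holds simultaneously for all $v\in\mathcal S_n$ minimal in $vP$.*

The constants of a reducible interval are obtained from those of its factors by Lemma 3.1.2 and the substitution formula [2, Theorem 4.5.4].

The alternative in (iii) can often be removed. As in [2, 11], the *colours* of a cover $y\lessdot y(p,q)$ are the cuts $k$ with $p\le k<q$. They record the blocks containing $p$ and $q$.

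**Corollary 1.1.2.** *Suppose there is an isomorphism of posets $[u,w]_P\to[x,z]_P$ which preserves colours. If each factor of $[u,w]_P$ of rank at least two involves at least three blocks, then $c^w_{u\,v}=c^z_{x\,v}$ for all $v$ minimal in $vP$.*

These are proved in §5.2.

### 1.2. Isomorphisms of intervals

A *translation* is an isomorphism $[u,w]_P\to[x,z]_P$ of the form $y\mapsto gyh$, with $g\in\mathcal S_n$ and $h\in P$. A translation preserves weights and colours. A *hexagon* is an interval of rank three consisting of two chains which meet only at their ends.

**Theorem 1.2.1.** *Irreducible intervals $[u,w]_\lambda$ in $\mathcal S_n$ and $[x,z]_\mu$ in $\mathcal S_{n'}$ are isomorphic if and only if $n=n'$ and, after possibly transposing the second,*

I. *$\mu-\lambda$ is constant and $\ell(z)-\ell(x)=\ell(w)-\ell(u)$;*

II. *$x=guh$ and $z=gwh$ for some $h\in P$ and $g\in\mathcal S_n$ such that $g(a)<g(b)$ for every edge $\{a<b\}$ of the graph of $[u,w]_\lambda$.*

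*Under I and II, the map $y\mapsto gyh$ is a translation. Unless the intervals are hexagons, every isomorphism is a translation, possibly followed by transposition.*

**Theorem 1.2.2.** *If $y\mapsto gyh$ is a translation from $[u,w]_P$ to $[x,z]_P$, then $\Pi_{x,z}=g\,\Pi_{u,w}$. Hence $c^w_{u\,v}=c^z_{x\,v}$ for all $v$ minimal in $vP$.*

These are proved in §4.2 and §5.1. The first rests on the following result, proved in §3.4. A *move* on a maximal chain replaces a segment which spans an interval of rank two, or a hexagon, by the other maximal chain of that subinterval.

**Theorem 1.2.3.** *Any two maximal chains of $[u,w]_P$ are related by a sequence of moves.*

### 1.3. The case of a Schur polynomial

For $u\le_kw$ and $\zeta=wu^{-1}$, let $c^\zeta_\nu$ be the coefficient of $\mathfrak S_w$ in $\mathfrak S_u\cdot S_\nu(x_1,\dots,x_k)$, and put $S_\zeta=\sum_\nu c^\zeta_\nu S_\nu$. Let $\omega$ be the involution $S_\nu\mapsto S_{\nu^t}$.

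**Theorem 1.3.1.** *Let $u\le_kw$ and $x\le_lz$. Let $\zeta_1,\dots,\zeta_r$ be the permutations $w_Ku_K^{-1}$ of the factors of $[u,w]_k$, and let $\eta_1,\dots,\eta_s$ be those of $[x,z]_l$. The posets $[u,w]_k$ and $[x,z]_l$ are isomorphic if and only if $r=s$ and, after renumbering, each $\eta_i$ equals $\zeta_i$ or $\overline{\zeta_i}$. In that case*
$$S_{wu^{-1}}=\prod_iS_{\zeta_i},\qquad S_{zx^{-1}}=\prod_i\omega^{\epsilon_i}S_{\zeta_i}\qquad(\epsilon_i\in\{0,1\}).$$

This is proved in §4.3. Thus the three constructions of [2], namely shape equivalence, disjoint products, and transposition, account for all pairs of isomorphic intervals in the $k$-Bruhat orders.

## 2. Preliminaries

### 2.1. Permutations

A Bruhat cover $y\lessdot y(p,q)=(a,b)y$ exchanges the *positions* $p<q$ and the *values* $a=y(p)<b=y(q)$. Its *root* is $e_a-e_b\in\mathbb R^n$, and $(\ ,\ )$ denotes the standard inner product. It is a *$k$-cover* if $p\le k<q$. Write $y[k]=\{y(1),\dots,y(k)\}$.

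We use standard facts from [5, Chapter 2]. A Bruhat interval of rank two has exactly two maximal chains. By shellability, any two maximal chains of a Bruhat interval are related by changing one element at a time.

Let $*$ be the Demazure product, so that $s*y=\max(y,sy)$ for an adjacent transposition $s$. It is associative and monotone. The lifting property says that
$$u\le s*y\iff\min(u,su)\le y,\tag{2.1.1}$$
and similarly on the right. Applying the right-hand version along a reduced word for $v$ shows that $\{\rho\mid u\le\rho*v\}$ has a least element.

Besides transposition, we use *reversal*, $y\mapsto w_0y$, which reverses the $P$-Bruhat order. Both symmetries preserve weights and act on roots by the isometry $-w_0$.

### 2.2. The flag manifold

Let $B$, $B^-$, and $T$ be the upper triangular, lower triangular, and diagonal subgroups of $GL_n(\mathbb C)$. Identify $y\in\mathcal S_n$ with the flag whose $i$th subspace is $\langle e_{y(1)},\dots,e_{y(i)}\rangle$. Put $X_w=\overline{Bw}$ and $X^u=\overline{B^-u}$. Each is the common zero set of some Plücker coordinates $\Delta_S$. For $\#S=k$, these coordinates are sections of the line bundle $L_k$ with class $x_1+\dots+x_k$.

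For $u\le w$, the Richardson variety $R_{u,w}=X^u\cap X_w$ is irreducible and normal of dimension $\ell(w)-\ell(u)$ [6]. Its $T$-fixed points form $[u,w]$, and $c^w_{u\,v}=\int_{R_{u,w}}\mathfrak S_v$. Transposition is induced by an automorphism of the flag manifold which carries $R_{u,w}$ to $R_{\overline u,\overline w}$, $\mathfrak S_v$ to $\mathfrak S_{\overline v}$, and $L_\lambda$ to $L_{\overline\lambda}$.

Let $\pi$ be the projection to $\mathbb F\ell_P$, so that $\Pi_{u,w}=\pi(R_{u,w})$. The following facts are from [9, §§2–3].

- **(P1)** If $u\le y$, there is $y'\in yP$ with $u\le_Py'\le y$. In particular, if $w$ is minimal in $wP$, then $u\le w$ implies $u\le_Pw$.
- **(P2)** If $u\le_Pw$, $h\in P$, and $wh$ is minimal in $wP$, then $y\mapsto yh$ is an isomorphism $[u,w]_P\to[uh,wh]_P$, and $\Pi_{uh,wh}=\Pi_{u,w}$.
- **(P3)** The map $R_{u,w}\to\Pi_{u,w}$ is birational if $u\le_Pw$, and lowers dimension otherwise.

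By (P2) and (P1), when $u\le_Pw$ the $T$-fixed points of $\Pi_{u,w}$ are exactly the points $\pi(y)$ with $y\in[u,w]_P$.

## 3. Chains in the $P$-Bruhat order

### 3.1. Intervals of rank two, and factors

Consider two consecutive Bruhat covers. If their transpositions are disjoint, the other chain with the same ends uses them in the opposite order. Otherwise both chains move only three positions $p<q<r$ and three values $a<b<c$, and they restrict to saturated chains in $\mathcal S_3$. With $\alpha=e_a-e_b$ and $\beta=e_b-e_c$, the possibilities are as follows.

| interval | first chain: positions | roots | second chain: positions | roots |
|---|---|---|---|---|
| $[123,312]$ | $pq,\ pr$ | $\alpha,\ \beta$ | $qr,\ pq$ | $\beta,\ \alpha+\beta$ |
| $[123,231]$ | $qr,\ pr$ | $\beta,\ \alpha$ | $pq,\ qr$ | $\alpha,\ \alpha+\beta$ |
| $[213,321]$ | $pr,\ qr$ | $\beta,\ \alpha$ | $qr,\ pq$ | $\alpha+\beta,\ \beta$ |
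| $[132,321]$ | $pr,\ pq$ | $\alpha,\ \beta$ | $pq,\ qr$ | $\alpha+\beta,\ \alpha$ |

So the $P$-Bruhat order has three kinds of intervals of rank two, which are distinguished by their weighted posets.

- A *square* comes from disjoint transpositions. Opposite edges have equal weights and equal roots, and consecutive roots are orthogonal.
- A *trapezoid* arises when $p,q,r$ lie in three blocks. It has a unique heaviest edge. Let $\gamma$ be its root and $\delta$ the other root on the same chain. Then $(\gamma,\delta)=-1$, the edge opposite the heaviest has root $\gamma$, and the fourth edge has root $\gamma+\delta$.
- A *link* arises when $p,q,r$ lie in two blocks. Only the first chain survives, and its two covers have the same colours. The link is *rising* if it exchanges the values $ab$ and then $bc$, and *falling* if it exchanges $bc$ and then $ab$.

The next lemma is read from the table.

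**Lemma 3.1.1.** *Let $k$ be a cut. Suppose exactly one of two consecutive $P$-covers is a $k$-cover. Then the other chain with the same ends also consists of $P$-covers. Either both are $k$-covers, or there is again one cover of each kind, in the opposite order. In the second case, the cover which is not a $k$-cover exchanges the same positions as before.*

**Lemma 3.1.2.** *Let $u\le_Pw$, and let $K$ run over the components of the graph of $[u,w]_\lambda$.*

(i) *The edges from any one maximal chain already have the components $K$. The pairs of positions exchanged on that chain form a graph with components $u^{-1}K$.*

(ii) *The map $y\mapsto(y_K)$ is an isomorphism $[u,w]_\lambda\to\prod_K[u_K,w_K]_{\lambda_K}$.*

(iii) *Identify $\mathbb C^n$ with $\bigoplus_K\mathbb C^K$. Then $R_{u,w}$ consists of the flags with $E_i=\bigoplus_KE^K_{\#(K\cap u[i])}$, where $E^K\in R_{u_K,w_K}$. Hence $\Pi_{u,w}\simeq\prod_K\Pi_{u_K,w_K}$, and $L_\lambda$ corresponds to the external product of the $L_{\lambda_K}$.*

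**Proof.** The value transpositions on the two chains of a Bruhat interval of rank two generate the same group. Hence all maximal chains of $[u,w]$ generate the same group $H$, and their position transpositions generate $u^{-1}Hu$. This gives (i).

A cover in $[u,w]$ therefore changes just one $y_K$, and does so by a cover of the same weight. So $\ell(w)-\ell(u)=\sum_K(\ell(w_K)-\ell(u_K))$. Conversely, a maximal chain of the product gives an increasing sequence from $u$ to $w$ with $\ell(w)-\ell(u)$ steps, so each step is a cover. This proves (ii).

The flags described in (iii) lie in $R_{u,w}$ by [2, Lemma 4.5.1]. They form a closed subvariety of the same dimension, so they fill it. ∎

**Proof of Theorem 1.1.1 (i).** Let $\phi:J\to J'$ be the isomorphism. Consecutive covers from different factors of $J$ span a square, and so do their images. Hence the root of $\phi(t)$ depends only on the cover which $t$ induces in its factor of $J$. Moreover, covers from different factors have images with orthogonal roots. So all the covers belonging to one factor of $J'$ come from one factor of $J$. The same holds for $\phi^{-1}$, so $\phi$ matches the factors. Each element of a product is the join of its components, so $\phi$ is the product of its restrictions to the factors. ∎

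### 3.2. Hexagons

Write a chain as the sequence of pairs of values that it exchanges. Bergeron and Sottile [3, Theorem 3.7] proved that any two maximal chains of $[u,w]_k$ are related by interchanging consecutive disjoint pairs and by the substitutions
$$ac,\ cd,\ bc\ \longleftrightarrow\ bc,\ ab,\ bd\qquad\text{and}\qquad bd,\ ab,\ bc\ \longleftrightarrow\ bc,\ cd,\ ac,\tag{3.2.1}$$
where $a<b<c<d$. They also proved that each of these operations turns a chain into a chain.

**Lemma 3.2.1.** *Let $t_1,t_2,t_3$ be consecutive $P$-covers such that $t_1,t_2$ and $t_2,t_3$ are links. If the links have the same direction, the covers span a chain. Otherwise they span a hexagon whose sides are related by (3.2.1).*

**Proof.** The three covers involve only two blocks, so by Lemma 3.1.2 we may work in a $k$-Bruhat order. If the directions agree, none of the operations above applies, and there is no other chain.

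Otherwise, transposing if necessary, the chain is $ab,\ bc,\ a'b$ with $a,a'<b<c$. After two steps the values $a$ and $b$ occupy the same block, so $a'\neq a$. The chain therefore appears in (3.2.1), and the operations produce exactly one other chain. ∎

Every hexagon arises in this way. One of its sides begins with a rising link and the other with a falling link. Put $\beta=e_b-e_c$, and name $e_a-e_b$ and $e_c-e_d$ as $\alpha$ and $\gamma$ in a suitable order. The roots on the two sides are then
$$\text{side I:}\quad\beta+\gamma,\ \alpha,\ \beta\qquad\qquad\text{side II:}\quad\beta,\ \gamma,\ \alpha+\beta.\tag{3.2.2}$$
These two triples have the same Gram matrix.

At the top of a hexagon, the values $a,b$ occupy one block and $c,d$ occupy an earlier block. So no $P$-cover leaving the top exchanges two of these four values.

### 3.3. Left descents

**Lemma 3.3.1.** *Let $u\le_Py$ and $s=(a,a+1)$. If $sz<z$ for all $z\in[u,y]_P$, then $u\not\le sy$.*

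**Proof.** Let $U\subset B^-$ be the root subgroup $e_a\mapsto e_a+\tau e_{a+1}$. It preserves $X^u$, and it preserves $X_y$ because $sy<y$.

Suppose $u\le sy$. Then $sy\in R_{u,y}$, and $U$ moves this point. By (P3), $U$ acts nontrivially on $\Pi_{u,y}$. So there are a cut $k$ and a $k$-set $S$, with $a\in S$ and $a+1\notin S$, such that $\Delta_S$ does not vanish identically on $\Pi_{u,y}$.

Taking a limit under $T$, we find a fixed point of $\Pi_{u,y}$ at which $\Delta_S\ne0$. Thus $z[k]=S$ for some $z\in[u,y]_P$. Then $sz>z$, a contradiction. ∎

**Lemma 3.3.2.** *Let $u\le_Py$ and $\sigma\in\mathcal S_n$. Suppose $\ell(z)=\ell(\sigma)+\ell(\sigma^{-1}z)$ for all $z\in[u,y]_P$, and put $v=\sigma^{-1}y$. Then $\sigma$ is the least element of $\{\rho\mid u\le\rho*v\}$.*

**Proof.** Let $\rho$ be the least element, so that $\rho\le\sigma$. We induct on $\ell(\sigma)$, the case $\sigma=e$ being clear. Choose $s$ with $s\sigma<\sigma$. Then $sz<z$ throughout $[u,y]_P$. Hence $su\le_Psy$, and $u\not\le sy$ by Lemma 3.3.1.

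Each $z'\in[su,sy]_P$ has $sz'>z'$, for otherwise (2.1.1) gives $u\le z'\le sy$. So left multiplication by $s$ carries $[su,sy]_P$ into $[u,y]_P$, raising lengths by one. Thus $su,sy,s\sigma$ satisfy the hypothesis of the lemma, with the same $v$.

If $s\rho>\rho$, then $\rho\le s\sigma$, and so $u\le(s\sigma)*v=sy$, which is false. Therefore $s\rho<\rho$, and (2.1.1) gives $su\le(s\rho)*v$. By induction $s\sigma\le s\rho$. Comparing lengths shows that $\rho=\sigma$. ∎

### 3.4. Proof of Theorem 1.2.3

We induct on the rank $m$ of $J=[u,w]_P$, the case $m\le2$ being clear. By induction, two maximal chains which share an element other than $u$ and $w$ are related by moves. So it suffices to show that if $m\ge3$ and $J-\{u,w\}$ is disconnected, then $J$ is a hexagon.

A product of two or more factors, of total rank at least three, stays connected when its ends are removed. So $J$ has one factor, and we may assume that it is irreducible.

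Fix a cut $k$ and put $Q=\mathcal S_k\times\mathcal S_{n-k}$. By Lemma 3.1.2 (i), $J$ has a $k$-cover, so $uQ\ne wQ$. Fix a component $\mathcal C$ of $J-\{u,w\}$. Among the maximal chains passing through $\mathcal C$, call those with the most $k$-covers *good*.

Since $m\ge3$, changing one element keeps a chain in $\mathcal C$. By Lemma 3.1.1, in a good chain we may interchange a $k$-cover with an adjacent cover which is not a $k$-cover. The latter keeps its positions, and the new chain is good. So some good chain has all its $k$-covers at the end. Let $y$ be the element where they begin. Then $y\in uQ$ and $y<_kw$. We claim that
$$z\le_kwy^{-1}z\qquad\text{for all }z\in[u,y]_P.\tag{3.4.1}$$
To see this, replace the part of the chain below $y$ by a $P$-chain through $z$. That part stays in $uQ$, and the resulting chain is good. Now move the covers between $z$ and $y$ past all the $k$-covers. Their position transpositions have product $z^{-1}y$, so the $k$-covers now lead from $z$ to $wy^{-1}z$. This proves (3.4.1).

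Write each permutation as $z=z^\circ z_\circ$, with $z^\circ$ minimal in $zQ$ and $z_\circ\in Q$. The map $z\mapsto z_\circ$ identifies $[u,y]_P$ with $[u_\circ,y_\circ]_P$. Put $\sigma=y_\circ w_\circ^{-1}$, so that $(wy^{-1}z)_\circ=\sigma^{-1}z_\circ$ for $z\in uQ$.

If $z\le_kz'$, then every inversion of $z'_\circ$ is an inversion of $z_\circ$ [2, Theorem 1.1.2]. That is, $z'_\circ$ lies below $z_\circ$ in the left weak order. So (3.4.1) gives
$$\ell(z_\circ)=\ell(\sigma)+\ell(\sigma^{-1}z_\circ)\qquad\text{for all }z\in[u,y]_P.$$
By Lemma 3.3.2, $\sigma$ is the least $\rho$ with $u_\circ\le\rho*w_\circ$. Hence $y=u^\circ\sigma w_\circ$ does not depend on $\mathcal C$.

As there are at least two components, this forces $y=u$. So every component contains the interior of a maximal chain of $[u,w]_k$. These chains are related by the operations recalled in §3.2. Such an operation keeps some interior element unless $m=3$ and the operation is (3.2.1). That case must therefore occur, and irreducibility gives $n=4$ and $k=2$. Since $k$ was an arbitrary cut, $P=Q$, and $J$ is a hexagon. ∎

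## 4. Rigidity of intervals

### 4.1. Recovering the roots

Let $\phi:J\to J'$ be an isomorphism of weighted intervals. For a cover $t$ of $J$, let $\beta_t$ be its root and $\beta'_t$ the root of $\phi(t)$. Call $\phi$ *straight* if it carries side I to side I in every hexagon contained in $J$.

**Proposition 4.1.1.** *If $\phi$ is straight, then $\beta_t\mapsto\beta'_t$ extends to a linear isometry between the spans of the roots of $J$ and of $J'$.*

We need a lemma.

**Lemma 4.1.2.** *Suppose an interval has only one atom, and its first cover exchanges the values $a<b$. If no other cover moves $a$, then any two consecutive covers form a rising link. If no other cover moves $b$, then any two consecutive covers form a falling link.*

**Proof.** By transposition it suffices to prove the first statement. We show by induction on $j$ that $t_j,t_{j+1}$ is a rising link in every maximal chain $t_1,t_2,\dots$. For $j=1$, it is a link because the atom is unique, and it rises because $t_2$ does not move $a$.

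Let $j>1$. Suppose $t_j,t_{j+1}$ span a square or a trapezoid, whose other chain begins with $t_j^*$. By induction, both $t_{j-1},t_j$ and $t_{j-1},t^*_j$ are rising links. So $t_j$ and $t^*_j$ share a value and have the same colours. The first is impossible in a square, and the second in a trapezoid.

If $t_j,t_{j+1}$ is a falling link, then $t_{j-1},t_j,t_{j+1}$ is a side of a hexagon. The other side begins with a falling link, contrary to the induction hypothesis. ∎

**Proof of Proposition 4.1.1.** By §3.1 and (3.2.2), in any move the roots of each chain are linear combinations of those of the other. Since $\phi$ is straight, the coefficients are the same in $J$ and in $J'$. By Theorem 1.2.3, it therefore suffices to find one maximal chain on which $\phi$ preserves the Gram matrix.

We induct on the rank $m$. Intervals of rank at most two, and hexagons, are covered by §3.1 and (3.2.2), so we exclude them. Let $t_1,\dots,t_m$ be any maximal chain, with roots $\beta_i$ and image roots $\beta'_i$. By induction, $(\beta_i,\beta_j)=(\beta'_i,\beta'_j)$ except possibly when $\{i,j\}=\{1,m\}$. We must show, for some chain, that
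$$(\beta_1,\beta_m)=(\beta'_1,\beta'_m).\tag{4.1.1}$$

Suppose $J$ has two atoms. By Theorem 1.2.3, some move changes the first cover of a chain. This move does not involve $t_m$, since $m\ge3$ and $J$ is not a hexagon. In every move, the first root of one of the two segments is the last root of the other, and the same equality holds for their images. For the chain beginning with that first root, (4.1.1) is thus an identity within a proper subinterval, where it holds by induction. By reversal, we are also done if $J$ has two coatoms.

Now let $J=[u,w]_\lambda$ have a unique atom $u'$ and a unique coatom $w'$. Put $M=[u',w']_\lambda$. Let $V$ and $V'$ be the spans of the roots of $M$ and $\phi(M)$. The isometry $V\to V'$ given by induction carries the projections of $\beta_1,\beta_m$ to those of $\beta'_1,\beta'_m$. In particular, the components $\beta_i^\perp$ and $\beta_i'^\perp$ orthogonal to $V$ and $V'$ have equal lengths. If $\beta_1$ or $\beta_m$ lies in $V$, then (4.1.1) follows.

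Assume that neither lies in $V$, so that $t_1$ and $t_m$ each join two different components of the graph of $M$. Every nontrivial component meets $t_1$. Otherwise, by Lemma 3.1.2, some cover above $u'$ would be disjoint from $t_1$, and the resulting square would give a second atom. Likewise every nontrivial component meets $t_m$. So $M$ has one or two factors. The same statements hold in $J'$, and $\phi(M)$ has as many factors as $M$.

*One factor.* One value exchanged by $t_1$ is moved by no cover of $M$. By Lemma 4.1.2 for $[u,w']_\lambda$, the consecutive pairs in $t_1,\dots,t_{m-1}$ are links with a common direction. By reversal, the same holds for $t_2,\dots,t_m$.

If $m\ge4$, these two lists share a link. If $m=3$, the two directions agree by Lemma 3.2.1, since $J$ is not a hexagon. So the chain traces a monotone path of values, and $(\beta_1,\beta_m)=0$. The same argument in $J'$ gives $(\beta_1',\beta_m')=0$.

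*Two factors.* Let $t_1$ exchange $a<b$, lying in the components $K_1$ and $K_2$ respectively. Choose $y\in M$ so that $[u',y]_\lambda$ is the factor belonging to $K_2$. Lemma 4.1.2 for $[u,y]_\lambda$ shows that $b=\min K_2$. Similarly $a=\max K_1$.

So $t_m$ also has its smaller value in $K_1$ and its larger value in $K_2$. Hence $\beta_1-\beta_m\in V$, that is, $\beta_1^\perp=\beta_m^\perp$. Likewise $\beta_1'^\perp=\beta_m'^\perp$. These vectors have the same length, which gives (4.1.1). ∎

**Lemma 4.1.3.** *If $J$ is irreducible and is not a hexagon, then $\phi$ is straight.*

**Proof.** Suppose $\phi$ exchanges the types of the two sides of a hexagon $H\subsetneq J$. Take a maximal chain of $J$ through the ends of $H$. By Lemma 3.1.2 (i), some cover $t$ of this chain outside $H$ moves one of the four values of $H$. By reversal, we may assume that $t$ lies above $H$, and we take the first such cover.

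The interval from the bottom of $H$ to the bottom of $t$ is a product $H\times N$, by Lemma 3.1.2. Its top copy of $H$ is joined to $H$ by squares, so it has the same roots as $H$, both in $J$ and in $J'$. We may thus assume that $t$ leaves the top of $H$.

On any three consecutive covers, $\phi$ preserves inner products. This follows from (3.2.2) if they span a hexagon, and from Proposition 4.1.1 otherwise. Use the notation (3.2.2) for $H$, with primes for $\phi(H)$, and put $\delta=\beta_t$ and $\delta'=\beta'_t$. The last two covers of each side, followed by $t$, give
$$(\delta,\beta)=(\delta',\alpha'+\beta'),\qquad(\delta,\alpha+\beta)=(\delta',\beta'),\qquad(\delta,\gamma)=(\delta',\alpha').$$
Hence $(\delta,\alpha+\gamma)=0$. But $\alpha+\gamma=e_a-e_b+e_c-e_d$, and by §3.2 the cover $t$ moves exactly one of $a,b,c,d$. So $(\delta,\alpha+\gamma)=\pm1$, a contradiction. ∎

### 4.2. Proof of Theorem 1.2.1

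Let $\phi:J\to J'$ be an isomorphism of irreducible intervals. If $J$ is a hexagon, compose $\phi$ if necessary with the automorphism exchanging its sides. By Lemma 4.1.3, we may then assume that $\phi$ is straight.

The roots of $J$ and $J'$ generate the root lattices of types $A_{n-1}$ and $A_{n'-1}$. Proposition 4.1.1 gives an isometry between these lattices. So $n=n'$, and the isometry is $\pm g$ for some $g\in\mathcal S_n$. Transposing $J'$ multiplies it by $-w_0$, so we may assume that the sign is $+$.

A cover exchanging the values $a<b$ is then sent to one exchanging $g(a)<g(b)$. Hence $\phi(y)=gyh$ for all $y$, where $h=u^{-1}g^{-1}x$. If a cover exchanges the positions $p<q$, then equality of weights gives
$$\mu_{h^{-1}(p)}-\mu_{h^{-1}(q)}=\lambda_p-\lambda_q.$$
By Lemma 3.1.2 (i), $\mu_{h^{-1}(p)}-\lambda_p$ is independent of $p$. Both $\lambda$ and $\mu$ are weakly decreasing, so $\mu-\lambda$ is constant and $h\in P$. This proves I, II, and the last assertion of the theorem.

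Conversely, assume I and II. The map $y\mapsto gyh$ sends each cover of $J$ to a strict Bruhat relation. By the equality of ranks, it sends maximal chains of $J$ to maximal chains of $J'$.

The kind of a rank two interval, and the direction of a link, can be read from any one of its maximal chains, and the map preserves them. By §3.1 and Lemma 3.2.1, any move on the image of a chain is therefore the image of a move in $J$. By Theorem 1.2.3, every maximal chain of $J'$ is an image. Since the map is injective, it is an isomorphism. ∎

### 4.3. Proof of Theorem 1.3.1

**Lemma 4.3.1.** *If $[u,w]_k$ is irreducible, then every pair $\{a,a+1\}\subset[n]$ is an edge of its graph.*

**Proof.** By (P2), assume that $w$ is minimal in its coset. Put $s=(a,a+1)$, and let $E$ be a general flag in $R_{u,w}$. Every $y[k]$ with $y\in[u,w]$ is a basis of the matroid of $E_k$. Each edge of the graph is thus a basis exchange, so the matroid is connected. Hence some circuit contains $a$ and $a+1$, and there is a set $S$ such that $S\cup\{a\}$ and $S\cup\{a+1\}$ are both bases.

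Choose a one-parameter subgroup of $T$ with equal exponents at $a$ and $a+1$. Take its other exponents to be distinct, smaller on $S$ and larger elsewhere. Its fixed locus in the flag manifold is a disjoint union of $T$-stable lines, each joining some $y$ to $sy$.

The limit of $E$ at $0$ lies on one of these lines. The $k$-plane of this limit has exactly two nonzero Plücker coordinates, those of $S\cup\{a\}$ and $S\cup\{a+1\}$. So the limit is not $T$-fixed, and the whole line lies in $R_{u,w}$. We obtain $y<sy$ in $[u,w]$ with $y[k]=S\cup\{a\}$.

By (P1), there is $y'$ with $u\le_ky'\le y$ and $y'[k]=y[k]$. Then $y'\lessdot_ksy'\le sy\le w$, and $sy'\le_kw$ by (P1). ∎

Suppose now that $[u,w]_k\simeq[x,z]_l$. By Theorem 1.1.1 (i), their factors are isomorphic in pairs. Apply Theorem 1.2.1 to each pair. By Lemma 4.3.1 and condition II, $g$ is increasing, so $g=e$. Thus $\eta_i$ is $\zeta_i$ or $\overline{\zeta_i}$. The converse follows from Lemma 3.1.2 and [2, Theorem 1.3.1].

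Finally, by Lemma 3.1.2, $wu^{-1}$ is a product of permutations shape equivalent to the $\zeta_i$, with disjoint supports and additive ranks. So $S_{wu^{-1}}=\prod S_{\zeta_i}$ by [2, Theorems 1.3.1 and 1.3.3]. The same holds for $zx^{-1}$, and $S_{\overline\zeta}=\omega S_\zeta$. ∎

## 5. Identities for the $c^w_{u\,v}$

### 5.1. Proof of Theorem 1.2.2

We may assume that $P\ne\mathcal S_n$. Let $k<k'$ each be a cut, $0$, or $n$, with $(k,k')\ne(0,n)$. We call a section of $L_k\otimes L_{k'}$ on $\mathbb F\ell_P$ a *bilinear form*. Since $L_0$ is trivial, the Plücker coordinates are included.

**Lemma 5.1.1.** *Let $x\le_Pz$, and let $Y\subset\mathbb F\ell_P$ be an irreducible subvariety containing $\pi(z)$. If every bilinear form vanishing on $\Pi_{x,z}$ vanishes on $Y$, then $Y\subset\Pi_{x,z}$.*

**Proof.** By (P2), assume that $z$ is minimal in $zP$. The Plücker coordinates show that $Y\subset\pi(X_z)$. So the open cell $C=B\pi(z)$ meets $Y$ in a dense subset. Each $E\in C$ has a unique lift $\widetilde E\in X_z$, and $E\in\Pi_{x,z}$ if and only if $\widetilde E\in X^x$.

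Let $\{k+1,\dots,k'\}$ be a block. The space $E_k$ has a reduced echelon basis
$$f_j\in e_j+\langle e_i\mid i<j,\ i\notin z[k]\rangle,\qquad j\in z[k],$$
and $E_{k'}$ has a similar basis $f'_j$, $j\in z[k']$. Let $k<i\le k'$ and $l=z(i)$. Since $z$ increases on the block,
$$\widetilde E_i=E_k+(E_{k'}\cap\langle e_1,\dots,e_l\rangle).$$
This space has Plücker vector $\bigwedge_{j>l}f_j\wedge\bigwedge_{j\le l}f'_j$.

Up to sign, the first factor is the contraction of the Plücker vector of $E_k$ with the $e_j^*$ for $j\in z[k]$, $j\le l$. The second is the contraction of that of $E_{k'}$ with the $e_j^*$ for $j\in z[k']$, $j>l$. So the Plücker coordinates of $\widetilde E_i$ are given on $C$ by bilinear forms.

It follows that $C\cap\Pi_{x,z}$ is cut out in $C$ by bilinear forms. These vanish on its closure $\Pi_{x,z}$, and hence on $Y$. Thus $C\cap Y\subset\Pi_{x,z}$, and the lemma follows. ∎

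We prove that $\Pi_{x,z}=g\,\Pi_{u,w}$ by induction on $n+m$, where $m$ is the rank of the intervals. The case $m=0$ is clear. If the graph of $[u,w]_P$ is disconnected, then $g$ carries its components to those of $[x,z]_P$ and induces translations of the factors. The result then follows by induction and Lemma 3.1.2 (iii).

Suppose $[u,w]_P$ is irreducible, and put $R=R_{u,w}$ and $\Pi=\Pi_{u,w}$. Let $f$ be a bilinear form, a section of $L_k\otimes L_{k'}$, which vanishes on $g^{-1}\Pi_{x,z}$. We show that $f$ vanishes on $\Pi$. By induction, it vanishes on $\Pi_{y,w}$ for each atom $y$ of $[u,w]_P$, and on $\Pi_{u,y}$ for each coatom $y$.

For $j\in\{k,k'\}$, the divisors of $\Delta_{u[j]}$ and $\Delta_{w[j]}$ on $R$ are
$$D_j=\sum_{u\lessdot_jy\le w}R_{y,w}\qquad\text{and}\qquad D^j=\sum_{u\le y\lessdot_jw}R_{u,y}.$$
Their supports are the usual hyperplane sections of $X^u$ and $X_w$, intersected with $R$, and all multiplicities are 1 by Monk's formula. Both divisors are zero if $j$ is $0$ or $n$.

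The zero set of $\Delta_{u[j]}$ in $\Pi$ has pure dimension $m-1$. By (P3), it is therefore a union of varieties $\Pi_{y,w}$ in which $y$ is an atom of $[u,w]_P$. So $f$ vanishes on $D_j$. Similarly it vanishes on $D^j$.

Suppose $f$ is not zero on $R$. Every component of $D^{k'}$ contains $u$, and no component of $D_k$ does. Since $R$ is normal, $f/(\Delta_{u[k]}\Delta_{w[k']})$ is then a regular function on $R$, hence a nonzero constant. The same holds with $k$ and $k'$ exchanged. Thus
$$D_k+D^{k'}=D_{k'}+D^k.$$
Comparing the components which avoid $u$ gives $D_k=D_{k'}$, so $L_k\simeq L_{k'}$ on $R$.

For a cover $y\lessdot y'$, the degree of $L_j$ on the curve $R_{y,y'}$ is 1 if it is a $j$-cover and 0 otherwise. So the $k$-covers of the interval are the same as its $k'$-covers. Then no cover exchanges a position in $\{k+1,\dots,k'\}$ with a position outside it. This contradicts irreducibility, by Lemma 3.1.2 (i).

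Lemma 5.1.1 now applies to $Y=g\Pi$, which contains $\pi(gw)=\pi(z)$. So $g\Pi\subset\Pi_{x,z}$, and equality holds because both have dimension $m$.

If $v$ is minimal in $vP$, then the class $\mathfrak S_v$ comes from $\mathbb F\ell_P$, and (P3) gives $c^w_{u\,v}=\int_\Pi\mathfrak S_v$. Since $GL_n(\mathbb C)$ is connected, $\Pi$ and $g\Pi$ are homologous. Hence $c^w_{u\,v}=c^z_{x\,v}$. ∎

### 5.2. Proofs of Theorem 1.1.1 and Corollary 1.1.2

Part (i) of the theorem was proved in §3.1. For irreducible intervals, (ii) and (iii) follow from Theorems 1.2.1 and 1.2.2, together with the identity $c^{\overline z}_{\overline x\,v}=c^z_{x\,\overline v}$. The general case of (ii) follows from (i) and Lemma 3.1.2 (iii). ∎

For the corollary, let $\lambda$ equal $-2^i$ on the $i$th block. The isomorphism $\phi$ preserves weights, so it maps each factor, with component $K$, onto a factor with some component $K'$.

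If $\lambda_K$ has at least three blocks, the factor is not a hexagon. The gaps between consecutive distinct entries increase strictly in both $\lambda_K$ and $\lambda_{K'}$, and transposition reverses their order. So by Theorem 1.2.1, $\phi$ is a translation on this factor. This also holds, trivially, for a factor of rank one. Each gap $2^j-2^i$ determines $i$ and $j$, so $\lambda_K=\lambda_{K'}$.

Thus $\phi$ is given on each factor by a bijection $g_K:K\to K'$ and a block-preserving bijection $h_K:x^{-1}K'\to u^{-1}K$. Extend the $h_K$ to an element $h\in P$, and put $g=xh^{-1}u^{-1}$. Then $\phi(y)=gyh$ for all $y$, and Theorem 1.2.2 applies. ∎

### 5.3. Further remarks

*The weights are needed.* For trivial $P$, the intervals $[e,2341]$ and $[e,2413]$ are irreducible, and both are Boolean of rank three. But $c^w_{e\,v}=\delta_{v,w}$ and $\overline{2413}=2413$, so neither identity in Theorem 1.1.1 (iii) holds for them.

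*The permutation $g$ is needed when there are more than two blocks.* For trivial $P$, left multiplication by $(1,2)$ is a translation of irreducible intervals $[1324,4132]\to[2314,4231]$. Here $wu^{-1}=(1\,4\,2\,3)$ and $zx^{-1}=(1\,3\,2\,4)$ are not shape equivalent.

*The hexagon is a true exception.* An irreducible hexagon has $wu^{-1}$ equal to $(1\,4\,2\,3)$ or $(1\,3\,2\,4)$, and transposition exchanges these. By Lemma 4.3.1, the automorphism exchanging its sides is not a translation, even up to transposition.

*Theorem 1.1.1 (ii) fails in type $D_4$.* Let $s_2$ be the central node, $P=\langle s_2,s_3,s_4\rangle$, and $w=s_2s_3s_4s_2s_1$. For both $u=s_1$ and $u=s_2$, the interval $[u,w]_P$ is
$$u\ <\ s_2s_1\ <\ \{s_3s_2s_1,\ s_4s_2s_1\}\ <\ s_3s_4s_2s_1\ <\ w,$$
with all weights equal to 1. The partial flag manifold is the quadric $\sum_{i=1}^4\xi_i\xi_{-i}=0$. The torus-fixed points show that $\Pi_{s_1,w}$ is its section $\xi_1=\xi_{-1}=0$, which is smooth, and that $\Pi_{s_2,w}$ is its section $\xi_2=\xi_{-1}=0$, which is singular.

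Finally, an isomorphism of intervals is sufficient for these identities but not necessary, as the cyclic shift of [2, Theorem 1.3.4] shows. We have also not given the chain-counting rule proposed in [2, (1.1.3)]. What we have shown is that the coloured interval carries all the information such a rule needs, apart from one choice of transposition for each factor with two blocks.
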